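\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm,hyperref}
\allowdisplaybreaks

\begin{document}

\title{A note on the post-Newtonian energy spectrum of hyperbolic encounters at arbitrary eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gravitational wave energy spectrum of a hyperbolic encounter is known exactly in the eccentricity at Newtonian order. Its post-Newtonian (PN) corrections have been evaluated analytically only as expansions about straight-line motion. In this note we obtain the spectrum for every eccentricity $e>1$ and every mass ratio, through 2.5PN order for nonspinning bodies and through 2PN order for aligned spins. All amplitudes reduce to one Fourier integral, which we evaluate as a series of modified Bessel functions that converges at every frequency. We also determine the zero-frequency and parabolic limits.
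\end{abstract}

\maketitle

\section{Introduction}

Two compact objects on an unbound orbit emit a single burst of gravitational waves. Such bursts are possible sources for ground-based detectors, LISA and pulsar timing arrays \cite{GBN,Dandapat}, and the energy spectrum $P(\omega)=dE_{\rm rad}/d\omega$ determines in which band they appear. In a close and slow encounter the deflection is large, so that relativistic corrections are needed at eccentricities of order one.

The Newtonian quadrupole spectrum was studied in \cite{Turner,DeVittori,GBN}. Gr\"obner \textit{et al.} \cite{Groebner} wrote it in terms of $K_{i\nu}(\nu e)$ and its derivative and took the parabolic limit, which had been obtained from bound orbits in \cite{Berry}. Beyond this order the periastron advance puts non-integer powers into the Fourier integrals. Bini and Geralico \cite{BG} found that already at 1PN order some of these could not be evaluated, and they computed the 2PN spectrum to the first three orders in $1/e$. The 3PN time-domain study \cite{Dandapat} kept the Newtonian spectrum for the same reason. Precession and higher multipoles were examined separately in \cite{Caldarola,Roskill}. Recent post-Minkowskian calculations reach much higher orders in the velocity, with waveforms at order $G^4$, or $G^5$ for extreme mass ratios \cite{BDDG,G4,Geralico}, but they too are expansions in $1/e$. For aligned spins, the integrated losses are given in \cite{BDR}.

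Here we remove the expansion in $1/e$, so that the spectrum is obtained to all orders in $G$. The result is Eq.~(\ref{P}), with the amplitudes (\ref{amps}), the transforms (\ref{XY}) and the series (\ref{series}). It includes tails and radiation reaction through 2.5PN order, and spin-orbit and spin-spin effects through 2PN order. To our knowledge, even its 1PN part was not previously available in evaluated form. The equations of motion and the multipole moments are taken from the literature, and the PN expansion is used in the usual formal sense. The new step is the exact formula (\ref{series}). It is the unbound counterpart of the Hansen-type Bessel series for elliptic orbits, whose PN version is given in \cite{elliptic}.

\section{Post-Newtonian energy spectrum for binaries on hyperbolic orbits}

We set $G=c=m_1+m_2=1$, $\eta=m_1m_2$ and $\Delta=m_1-m_2$. The spins $S_1,S_2$ are directed along the orbital axis $\hat z$ and enter through
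\begin{equation}
S=S_1+S_2,\quad S_*=\frac{m_2}{m_1}S_1+\frac{m_1}{m_2}S_2,\quad
\Sigma=\frac{S_2}{m_2}-\frac{S_1}{m_1},\quad
Q=C_1\frac{S_1^2}{m_1^2}+\frac{2S_1S_2}{\eta}+C_2\frac{S_2^2}{m_2^2},
\end{equation}
where the quadrupole constants $C_a$ equal one for black holes. We count $v^2$ and $s=1/r$ as $O(c^{-2})$, $\omega$ as $O(c^{-3})$ and the spins as $O(1)$, at fixed eccentricity. The spectrum will have a relative error $O(c^{-6})$ without spins and $O(c^{-5})$ with spins.

\emph{The orbit.} In harmonic coordinates and with the covariant spin condition, the conserved energy and orbital angular momentum per reduced mass are \cite{Kidder,Poisson}
\begin{align}
E={}&\tfrac12v^2-s+\tfrac38(1-3\eta)v^4+\tfrac12s\left[(3+\eta)v^2+\eta\dot r^2+s\right]+\tfrac5{16}(1-7\eta+13\eta^2)v^6\notag\\
&+\tfrac18s\left[(21-23\eta-27\eta^2)v^4+2\eta(1-15\eta)v^2\dot r^2-3\eta(1-3\eta)\dot r^4\right]\notag\\
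&+\tfrac18s^2\left[(14-55\eta+4\eta^2)v^2+(4+69\eta+12\eta^2)\dot r^2\right]-\tfrac14(2+15\eta)s^3+S_*s\dot\phi-\tfrac12Qs^3,\\
L={}&r^2\dot\phi\,\Big\{1+\tfrac12(1-3\eta)v^2+(3+\eta)s+\tfrac38(1-7\eta+13\eta^2)v^4+\tfrac14(14-41\eta+4\eta^2)s^2\notag\\
&\qquad+\tfrac12s\left[(7-10\eta-9\eta^2)v^2-\eta(2+5\eta)\dot r^2\right]\Big\}-(2S+S_*)s+\tfrac12S_*v^2 .
\end{align}
We label the orbit by the limits $w=\lim v^2$ and $h=\lim r^2\dot\phi$ as $r\to\infty$, so that $h/\sqrt w$ is the impact parameter. Equating $E$ and $L$ to their asymptotic values and iterating twice gives
\begin{align}
v^2={}&w+2s-(6-7\eta)ws-(10-5\eta)s^2+\eta h^2s^3+(Q-2hS_*)s^3\notag\\
&-\tfrac{21}4\eta(1+\eta)w^2s+\left(18-\tfrac{127}2\eta+18\eta^2\right)ws^2+\left(26-\tfrac{81}2\eta+10\eta^2\right)s^3\notag\\
&-\tfrac12\eta(5-3\eta)wh^2s^3+\left(1+\tfrac54\eta+8\eta^2\right)h^2s^4+\tfrac34\eta(1-3\eta)h^4s^5,\label{v2}\\
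N\equiv\frac{h}{r^2\dot\phi}={}&1+\left[4-2\eta-\frac{2S}h+\eta(3-\eta)w\right]s+\left(7-\tfrac{61}4\eta-\eta^2\right)s^2+\tfrac12\eta(3+2\eta)h^2s^3.\label{N}
\end{align}
Hence $(h\,dr/d\phi)^2=r^4(v^2N^2-h^2s^2)=wr^4+\sum_{n=1}^5U_nr^{4-n}$, with
\begin{align*}
U_1&=2+(2+3\eta)w-4Sw/h+\tfrac14\eta(3-29\eta)w^2,\\
U_2&=-h^2+6-3\eta-8S/h-6\eta(3+2\eta)w,\\
U_3&=\eta h^2-2hS_*+Q+6-\tfrac{107}2\eta-6\eta^2+\tfrac12\eta(1+7\eta)wh^2,\\
U_4&=\left(1+\tfrac{61}4\eta+8\eta^2\right)h^2,\qquad U_5=\tfrac34\eta(1-3\eta)h^4 .
\end{align*}

We use a variant of the quasi-Keplerian parametrization \cite{DD,Cho} in which $\phi$ has no periodic terms. Put $r=R+d_0+d_1/R+d_2/R^2$ and require $(h\,dR/d\phi)^2=wR^4+2\beta R^3-\Lambda^2R^2$. Comparing the coefficients of $R^{-1},\dots,R^3$ to 2PN order gives
\begin{gather*}
U_5=6h^2d_2,\qquad U_4+U_3d_0+U_2d_0^2+14d_2=4h^2d_1,\qquad U_3+2U_2d_0+3U_1d_0^2+10d_1+8wd_2=0,\\
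-\Lambda^2=U_2+3U_1d_0+6w(d_0^2+d_1),\qquad 2\beta=U_1+4wd_0 .
\end{gather*}
With the abbreviation $b=(17-10\eta+2Q)/(2h^2)$, the solution is
\begin{equation}
\begin{gathered}
d_0=\frac\eta2-\frac{S_*}h+\frac b2+\frac{\eta(3+\eta)}4w,\qquad d_1=\frac{1+17\eta+3\eta^2}4,\qquad d_2=\frac{\eta(1-3\eta)}8h^2,\\
\beta=1+\left(1+\tfrac52\eta\right)w-\frac{2(S+S_*)w}h+bw+\tfrac58\eta(3-5\eta)w^2,\\
\Lambda^2=h^2-6+\frac{8S+6S_*}h-3b-\tfrac32(1+10\eta)w .
\end{gathered}
\end{equation}
The curve $R(V)$, where $V=\Lambda\phi/h$, is therefore a Keplerian hyperbola,
\begin{equation}
R=\frac p{1+e\cos V}=a(e\cosh u-1),\qquad a=\frac\beta w,\quad p=\frac{\Lambda^2}\beta,\quad e^2=1+\frac{w\Lambda^2}{\beta^2}.\label{orbit}
\end{equation}
Here $\tan\frac V2=\tan\frac\psi2\tanh\frac u2$, with $\psi=\arccos(-1/e)$. The time follows from $\Lambda\,dt=r^2N\,dV$, where $r^2N=R^2+T_1R+T_2+T_3/R$ and
\begin{equation}
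T_1=4-\eta-\frac{2(S+S_*)}h+b+\frac{\eta(9-\eta)}2w,\qquad T_2=\frac{30-19\eta-\eta^2}4,\qquad T_3=\frac{\eta(7+\eta)}4h^2 .
\end{equation}
Using $R\,dV=\Lambda\,du/\sqrt w$ we obtain the phase of the Fourier integrals,
\begin{equation}
\omega t-m\phi=\xi\sinh u-\nu u-\kappa V+g\sin V,\label{phase}
\end{equation}
\begin{equation}
\xi=\frac{\omega ae}{\sqrt w},\qquad \nu=\frac{\omega(a-T_1)}{\sqrt w},\qquad
\kappa=\frac{mh}\Lambda-\frac{(15-6\eta)\omega}{2h},\qquad g=\frac{\eta(7+\eta)e\omega}{4h}.\label{params}
\end{equation}

\emph{The multipole moments.} The mass moments $M_L$ and current moments $J_L$, divided by $\eta$, are \cite{Arun,Kidder}
\begin{align*}
M_{ij}&=\mathcal A\,x^{\langle ij\rangle}+\mathcal B\,r^2v^{\langle ij\rangle}+2\mathcal C\,r\dot r\,x^{\langle i}v^{j\rangle}+\tfrac83x^{\langle i}(\bm v\times\bm S_*)^{j\rangle}-\tfrac43v^{\langle i}(\bm x\times\bm S_*)^{j\rangle},\\
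-M_{ijk}&=\Delta\left\{\left[1+\tfrac{5-19\eta}6v^2-\tfrac{5-13\eta}6s\right]x^{\langle ijk\rangle}+(1-2\eta)\left(r^2x^{\langle i}v^{jk\rangle}-r\dot r\,x^{\langle ij}v^{k\rangle}\right)\right\},\\
-J_{ij}&=\Delta r^2\dot\phi\left\{\left[1+\tfrac{13-68\eta}{28}v^2+\tfrac{27+30\eta}{14}s\right]\hat z^{\langle i}x^{j\rangle}+\tfrac5{28}(1-2\eta)r\dot r\,\hat z^{\langle i}v^{j\rangle}\right\}+\tfrac32\Sigma\,\hat z^{\langle i}x^{j\rangle},\\
M_{ijkl}&=(1-3\eta)x^{\langle ijkl\rangle},\qquad J_{ijk}=(1-3\eta)h\,\hat z^{\langle i}x^{jk\rangle},
\end{align*}
where brackets denote the symmetric trace-free part and
\begin{align*}
\mathcal A={}&1+\tfrac{29}{42}(1-3\eta)v^2-\tfrac{5-8\eta}7s+\tfrac{253-1835\eta+3545\eta^2}{504}v^4+\tfrac{2021-5947\eta-4883\eta^2}{756}v^2s\\
&-\tfrac{131-907\eta+1273\eta^2}{756}\dot r^2s-\tfrac{355+1906\eta-337\eta^2}{252}s^2,\\
\mathcal B={}&\tfrac{11}{21}(1-3\eta)+\tfrac{742-335\eta-985\eta^2}{189}s+\tfrac{41-337\eta+733\eta^2}{126}v^2+\tfrac5{63}(1-5\eta+5\eta^2)\dot r^2,\\
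\mathcal C={}&-\tfrac27(1-3\eta)-\tfrac{13-101\eta+209\eta^2}{63}v^2-\tfrac{1085-4057\eta-1463\eta^2}{756}s .
\end{align*}
The spin-induced quadrupoles are constant and do not radiate.

Each moment is built from a symmetric tensor lying in the orbital plane. We form its component $\pm m$ by contracting $m$ indices with $\hat x\mp i\hat y$ and tracing over the others. Under this contraction $\bm x$ becomes $re^{\mp i\phi}$ and $\bm v$ becomes $(\dot r\mp ihs/N)e^{\mp i\phi}$. For instance, without spins,
\begin{equation*}
M_{22}=r^2e^{-2i\phi}\left[\mathcal A+\mathcal B(\dot r-ihs/N)^2+2\mathcal C\dot r(\dot r-ihs/N)\right],\qquad
M_{20}=r^2\left[\mathcal A+\mathcal Bv^2+2\mathcal C\dot r^2\right].
\end{equation*}
We eliminate $v^2$ and $\dot r^2=v^2-h^2s^2/N^2$ by (\ref{v2}) and (\ref{N}). The Fourier transforms at $\omega>0$ are then combinations of
\begin{equation}
X_k=\int dt\,r^ke^{i\omega t-im\phi},\qquad Y_k=i\int dt\,r^k\dot r\,e^{i\omega t-im\phi},
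\end{equation}
each taken with the value of $m$ of the component in question. Omitting irrelevant overall signs, and a constant in $M_{20}$, we find
\begin{align}
\hat M_{2,\pm2}={}&\alpha_2X_2+\alpha_1X_1-\tfrac{1475+10895\eta+271\eta^2}{756}h^2X_{-1}+\tfrac{10}{63}(1-5\eta+5\eta^2)h^3(hX_{-2}\pm Y_{-1})\notag\\
&+\left[-\tfrac{10}{21}(1-3\eta)h^2+\tfrac43hS_*+\tfrac{35+154\eta-23\eta^2}{28}-\tfrac{10}{21}(1-7\eta+13\eta^2)wh^2\right]X_0\notag\\
&\mp\left[\tfrac{10}{21}(1-3\eta)h-\tfrac43S_*+\tfrac5{63}(5-37\eta+73\eta^2)wh\right]Y_1\mp\tfrac{1463+3017\eta+823\eta^2}{378}hY_0,\notag\\
\hat M_{20}={}&\alpha_2X_2+\alpha_1X_1-\tfrac{217+229\eta-379\eta^2}{252}h^2X_{-1},\notag\\
\hat M_{3,\pm3}={}&\Delta\left[\alpha_3X_3+\tfrac56(1-5\eta)X_2-(1-2\eta)h(hX_1\pm Y_2)\right],\notag\\
\hat M_{3,\pm1}={}&\Delta\left[\alpha_3X_3+\tfrac56(1-5\eta)X_2+\tfrac13(1-2\eta)h(hX_1\mp Y_2)\right],\notag\\
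\hat J_{2,\pm1}={}&\tfrac32\Sigma X_1+\Delta h\left[\left(1+\tfrac{9-39\eta}{14}w\right)X_1-\tfrac{11+20\eta}{14}X_0-\tfrac5{28}(1-2\eta)h(hX_{-1}\pm Y_0)\right],\notag\\
\hat M_{4m}={}&(1-3\eta)X_4,\qquad\hat J_{3m}=(1-3\eta)hX_2,\label{amps}
\end{align}
where
\begin{equation*}
\alpha_1=\tfrac{4-19\eta}7+\tfrac{211+547\eta+437\eta^2}{126}w,\qquad
\alpha_2=1+\tfrac9{14}(1-3\eta)w+\tfrac{83-589\eta+1111\eta^2}{168}w^2,\qquad
\alpha_3=1+\tfrac{5-19\eta}6w .
\end{equation*}
All these amplitudes are real, because $r$ is even and $\phi$ is odd in $t$.

\emph{The spectrum.} The flux is a sum of squared time derivatives of the radiative moments. The weights are $\frac15$, $\frac1{189}$, $\frac1{9072}$ for the mass moments with $\ell=2,3,4$, and $\frac{16}{45}$, $\frac1{84}$ for the current moments with $\ell=2,3$ \cite{Arun}. Components with different $m$ are orthogonal, and their weights in the squared norm can be read off from products of $\bm x$. For $|m|=\ell,\ell-2,\dots$ they are $(\frac14,\frac16)$, $(\frac18,\frac3{40})$ and $(\frac1{16},\frac1{28},\frac9{280})$ for the mass moments. They are $\frac14$ for $J_{2,\pm1}$, and $(\frac1{12},\frac1{10})$ for $J_{3,\pm2}$ and $J_{30}$.

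The tail multiplies each amplitude by $1+\pi\mathcal M\omega+i\theta$, where $\mathcal M=1+\eta w/2$ is the total energy and $\theta=O(c^{-3})$ is real \cite{BS}. Plancherel's theorem then gives
\begin{align}
P(\omega)={}&\frac{\eta^2}\pi\,(1+2\pi\mathcal M\omega)\Bigg\{\omega^6\left[\frac{\hat M_{20}^2}{30}+\sum_\pm\left(\frac{\hat M_{2,\pm2}^2}{20}+\frac{4\hat J_{2,\pm1}^2}{45}\right)\right]\notag\\
&+\omega^8\left[\frac{\hat J_{30}^2}{840}+\sum_\pm\left(\frac{\hat M_{3,\pm3}^2}{1512}+\frac{\hat M_{3,\pm1}^2}{2520}+\frac{\hat J_{3,\pm2}^2}{1008}\right)\right]\notag\\
&+\omega^{10}\left[\frac{\hat M_{40}^2}{282240}+\sum_\pm\left(\frac{\hat M_{4,\pm4}^2}{145152}+\frac{\hat M_{4,\pm2}^2}{254016}\right)\right]\Bigg\}.\label{P}
\end{align}

It remains to account for the other terms of order $c^{-5}$ for nonspinning bodies. We adapt a parity argument used for the integrated losses in \cite{BDG}. The transformation $(t,\phi)\to(-t,-\phi)$ leaves the conservative orbit invariant. Components that are even under it have real Fourier transforms, and odd components have imaginary ones. There are three kinds of corrections, all to the mass quadrupole (Eqs.~(2.2), (3.1) and (4.2) of \cite{Arun}):
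\begin{enumerate}
\item The instantaneous 2.5PN terms contain an odd number of additional velocities or time derivatives, so they are odd.
\item The memory integral becomes instantaneous after one time derivative, and its contribution is odd for the same reason.
\item The reaction force is odd in the velocity. The displacement from the conservative orbit with the same position and velocity at periastron obeys a linear equation that respects the symmetry and has zero initial data. It is therefore odd.
\end{enumerate}
None of these interferes with the real Newtonian amplitude. The third also shifts the incoming and outgoing values of $w$ and $h$ by opposite amounts. Hence, for a nonspinning binary that remains unbound, (\ref{P}) holds through 2.5PN order with
\begin{equation}
w=\tfrac12(w_{\rm in}+w_{\rm out}),\qquad h=\tfrac12(h_{\rm in}+h_{\rm out}).
\end{equation}
Reflection in the initial orbital plane leaves $P$ unchanged and reverses the in-plane spin components. The terms linear in the spins are therefore also valid for arbitrary spin directions, with $S_a$ the components along $\hat z$.

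\emph{The Fourier transforms.} Define
\begin{equation}
W_k(\kappa)=\int dV\,R^ke^{i(\xi\sinh u-\nu u-\kappa V)},\qquad DW_k(\kappa)=\tfrac12\left[W_k(\kappa-1)-W_k(\kappa+1)\right],
\end{equation}
so that $D$ inserts a factor $i\sin V$. We expand $r^k\,dt$ in powers of $1/R$, and use $dR=(e/p)R^2\sin V\,dV$ and $g=O(c^{-4})$. This gives
\begin{equation}
\begin{split}
X_k={}&\frac{1+gD}\Lambda\Big\{W_{k+2}+(T_1+kd_0)W_{k+1}\\
&\qquad+\left[T_2+kd_0T_1+kd_1+\tfrac12k(k-1)d_0^2\right]W_k+(T_3+kd_2)W_{k-1}\Big\},\\
Y_k={}&\frac ep\,D\left(W_{k+2}+kd_0W_{k+1}\right).
\end{split}\label{XY}
\end{equation}
The second formula is accurate to relative 1PN order, which is all that (\ref{amps}) requires.

The function $2\cosh\frac{u+i\psi}2$ has argument $V/2$ and squared modulus $2R/(ae)$. Consequently
\begin{gather}
W_k(\kappa)=2\sin\psi\left(\frac{ae}2\right)^kG_{k-1}(\kappa),\qquad G_q(\kappa)=\int du\,e^{i(\xi\sinh u-\nu u)}f(u),\label{G}\\
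f(u)=\left(2\cosh\frac{u+i\psi}2\right)^{q-\kappa}\left(2\cosh\frac{u-i\psi}2\right)^{q+\kappa}.\notag
\end{gather}
The path runs from $-\infty+i\pi/2$ through $u=0$ to $+\infty+i\pi/2$, and meets the imaginary axis, where the branch points lie, only at the origin. This is the physical prescription. The derivatives of the moments that enter the flux decay at infinity, so their contour can be lifted in this way. One can then integrate by parts without boundary terms.

For all $\xi>0$, $\nu>0$, $0<\psi<\pi$ and real $q,\kappa$, we now prove that
\begin{equation}
G_q(\kappa)=\sum_{j=-\infty}^\infty i^jI_j(\xi)\left[\Phi(j-i\nu,\kappa)+\Phi(i\nu-j,-\kappa)\right]
-2\pi\,\mathrm{Re}\sum_{n=0}^\infty c_n\frac{e^{i\pi\lambda_n/2}}{\sin\pi\lambda_n}I_{\lambda_n}(\xi).\label{series}
\end{equation}
Here $I_\lambda$ is the modified Bessel function of the first kind, $\lambda_n=n-q-i\nu$, and
\begin{align}
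c_n&=e^{i\kappa\psi}\sum_{l=0}^n\binom{q-\kappa}l\binom{q+\kappa}{n-l}e^{i(2l-n)\psi},\\
\Phi(z,\kappa)&=e^{i\psi(q+\kappa-z)}\,\frac{\Gamma(z-q)\Gamma(\kappa-z)}{\Gamma(\kappa-q)}\;{}_2F_1\!\left(-q-\kappa,\,z-q;\,1+z-\kappa;\,e^{-2i\psi}\right),
\end{align}
with the principal branch of ${}_2F_1$. The proof splits the range of integration, as is customary for Mellin convolutions \cite{Wong}.

We first need an incomplete Bessel integral. For non-integer $\lambda$ let
\begin{equation*}
\mathcal I(u)=\int_{-\infty+i\pi/2}^udu'\,e^{i\xi\sinh u'+\lambda u'},\qquad
\mathcal S(u)=\sum_{j=-\infty}^\infty i^jI_j(\xi)\frac{e^{(\lambda+j)u}}{\lambda+j}.
\end{equation*}
Since $e^{i\xi\sinh u}=\sum_ji^jI_j(\xi)e^{ju}$, the difference $C=\mathcal I-\mathcal S$ is constant. We have $\mathcal S(u+2\pi i)=e^{2\pi i\lambda}\mathcal S(u)$, and therefore
\begin{equation*}
(1-e^{2\pi i\lambda})\,C=\mathcal I(u+2\pi i)-e^{2\pi i\lambda}\mathcal I(u)
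=\int_{-\infty+i\pi/2}^{-\infty+5i\pi/2}du'\,e^{i\xi\sinh u'+\lambda u'}=2\pi i\,e^{3\pi i\lambda/2}I_\lambda(\xi).
\end{equation*}
In the last step we substituted $u'=3\pi i/2-\tau$ and used Schl\"afli's formula $2\pi iI_\lambda(\xi)=\int_{\infty-i\pi}^{\infty+i\pi}e^{\xi\cosh\tau-\lambda\tau}d\tau$ (\S6.22 of \cite{Watson}). Thus
\begin{equation}
\mathcal I(u)=\mathcal S(u)-\frac{\pi e^{i\pi\lambda/2}}{\sin\pi\lambda}I_\lambda(\xi).\label{incomplete}
\end{equation}

Next fix $u_0>0$ and divide the path in (\ref{G}) into the real segment $[-u_0,u_0]$ and two ends with $|\mathrm{Re}\,u|\ge u_0$. On the left end the binomial theorem gives $f=\sum_nc_ne^{(n-q)u}$. After removal of the factor $e^{-qu}$ this series converges uniformly, so we can apply (\ref{incomplete}) term by term with $\lambda=\lambda_n$. The right end contributes the complex conjugate, because $u\to-\bar u$ conjugates the integrand. On the segment we insert the expansion of $e^{i\xi\sinh u}$.

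The terms containing $I_{\lambda_n}$ form the second sum in (\ref{series}). After the replacement $j\to-j$ on the right end, the remaining terms add up to $\sum_ji^jI_j(\xi)F(j-i\nu)$, where
\begin{equation}
F(z)=\sum_{n=0}^\infty c_n\frac{e^{-(n-q+z)u_0}}{n-q+z}+\int_{-u_0}^{u_0}du\,e^{zu}f(u)+\sum_{n=0}^\infty\bar c_n\frac{e^{-(n-q-z)u_0}}{n-q-z},\label{F}
\end{equation}
and $\bar c_n$ is $c_n$ with $\psi\to-\psi$. To justify the rearrangement, note that $c_n=O(e^{nu_0/2})$ and that all denominators in (\ref{F}) have modulus at least $\nu$. Hence $F(j-i\nu)=O(e^{|j|u_0})$. Moreover $|\sin\pi\lambda_n|\ge\sinh\pi\nu$, and the power series of $I_\lambda$ gives
\begin{equation*}
|I_\lambda(\xi)|\le\frac{(\xi/2)^{\mathrm{Re}\,\lambda}\,e^{\xi^2/4}}{|\Gamma(\lambda+1)|}\qquad(\mathrm{Re}\,\lambda\ge0).
\end{equation*}
All double sums therefore converge absolutely, and the terms of both series in (\ref{series}) decrease factorially.

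Finally we identify $F$. For $q<\mathrm{Re}\,z<-q$, expression (\ref{F}) equals $\int_{-\infty}^\infty e^{zu}f\,du$. For $\psi<\pi/2$ we set $\tau=e^{u+i\psi}$ and rotate the path to the positive axis. Euler's integral then gives
\begin{align*}
F(z)&=e^{i\psi(q+\kappa-z)}\int_0^\infty d\tau\,\tau^{z-q-1}(1+\tau)^{q-\kappa}(1+e^{-2i\psi}\tau)^{q+\kappa}\\
&=e^{i\psi(q+\kappa-z)}\frac{\Gamma(z-q)\Gamma(-z-q)}{\Gamma(-2q)}\,{}_2F_1\!\left(-q-\kappa,\,z-q;\,-2q;\,1-e^{-2i\psi}\right).
\end{align*}
The connection formula (15.3.6) of \cite{AS} turns this into $F(z)=\Phi(z,\kappa)+\Phi(-z,-\kappa)$. Both sides of this identity are analytic in $\psi$ on $(0,\pi)$, since $e^{-2i\psi}$ avoids the cut $[1,\infty)$, and both are meromorphic in $q$ and $z$. Neither has a pole for real $q,\kappa$ and $\mathrm{Im}\,z\neq0$. The identity therefore extends to the required values, which proves (\ref{series}).

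Equations (\ref{amps}), (\ref{P}), (\ref{XY}), (\ref{G}) and (\ref{series}) give the spectrum for every $e>1$ and $\omega>0$, with no integral left to perform.

\emph{Comparison with known results.} At Newtonian order $\xi=\nu e$, $\kappa=m$ and $X_2=W_4/h$, so that $q=3$. The factor $1/\Gamma(\pm\kappa-q)$ then makes $\Phi$ vanish. The second sum terminates, with $c_{6-n}=\bar c_n$, and reduces to $2\sum_{n=0}^6c_ne^{i\pi\lambda_n/2}K_{\lambda_n}(\nu e)$. These are the Bessel functions from which the spectrum of \cite{Groebner} is built.

Written in terms of $E$ and $L$, our precession factor is
\begin{equation*}
\frac h\Lambda=1+\frac3{L^2}-\frac{4S+3S_*}{L^3}+\frac{3(5-2\eta)E}{2L^2}+\frac{105-30\eta+6Q}{4L^4},
\end{equation*}
which is the known periastron advance (see \cite{DS} for the nonspinning part). The polynomials in (\ref{amps}) can also be evaluated on a nonspinning circular orbit of frequency $\Omega=\epsilon^{3/2}$. There $w=-\epsilon+\frac73\eta\epsilon^2$, $\epsilon h^2=1+(4-\frac83\eta)\epsilon$ and $s=\epsilon+(1-\frac\eta3)\epsilon^2+(1-\frac{65}{12}\eta)\epsilon^3$. We obtain
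\begin{equation*}
\epsilon^2|M_{22}|=1-\frac{107-55\eta}{42}\epsilon-\frac{2173+7483\eta-2047\eta^2}{1512}\epsilon^2,
\end{equation*}
in agreement with \cite{BFIS}.

\emph{Low frequencies.} The parameters (\ref{params}) depend linearly on $\omega$, and the estimates above hold locally uniformly for complex $\omega$ away from integer $i\nu$. For integer $q$, Eq.~(\ref{series}) thus has the form
\begin{equation*}
G_q=G^{(0)}(\omega)+\omega^{i\nu}G^{(+)}(\omega)+\omega^{-i\nu}G^{(-)}(\omega),
\end{equation*}
with three meromorphic functions whose poles lie at integer $i\nu$. Every logarithm in the low-frequency expansion of (\ref{P}) therefore comes from the factors $\omega^{\pm i\nu}$, and this expansion converges for $\nu<1$.

As $\omega\to0$, the modulus of $\omega^{\ell+1}\hat M_{\ell m}$ tends to that of the jump of $d^\ell M_{\ell m}/dt^\ell$ between $t=\pm\infty$. Only the $r^\ell$ terms contribute to this memory, and the current moments give nothing. With the deflection angle $\chi=2h\psi/\Lambda-\pi$ we get
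\begin{align}
P(0)=\frac{\eta^2w^2}\pi\bigg\{&\frac85\alpha_2^2\sin^2\chi+\Delta^2\alpha_3^2w\left[\frac4{21}\sin^2\frac{3\chi}2+\frac4{35}\sin^2\frac\chi2\right]\notag\\
&+(1-3\eta)^2w^2\left[\frac2{63}\sin^22\chi+\frac8{441}\sin^2\chi\right]\bigg\}.
\end{align}
The leading term is $32\eta^2(e^2-1)/(5\pi a^2e^4)$, as found in \cite{Groebner}. For small $\chi$ the braces reduce to
\begin{equation*}
\chi^2\left[\tfrac85+\left(\tfrac{88}{35}-8\eta\right)w+\left(\tfrac{992}{315}-22\eta+40\eta^2\right)w^2\right].
\end{equation*}
For all mass ratios this matches the expansion of Smarr's formula \cite{Smarr},
\begin{equation*}
P(0)=\frac{(\delta p)^2}\pi\left[\frac2{\bar v^2}-\frac{16}3+\frac{2(3\bar v^2-1)}{\bar v^3}\,\mathrm{artanh}\,\bar v\right].
\end{equation*}
Here $\delta p=\eta\sqrt w\,\chi L/h$ is the momentum transfer, with $L$ taken at zero spin, and $\bar v^2=w-2\eta w^2-\eta(1-7\eta)w^3$ is the squared invariant relative velocity.

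\section{Post-Newtonian energy spectrum for binaries on parabolic orbits}

We now let $w\to0$ at fixed $h$ and $\omega$, keeping the terms through 2PN order. In this limit $\xi$ and $\nu$ grow like $w^{-3/2}$, and the series (\ref{series}) needs more and more terms. However, all coefficients in (\ref{amps}), (\ref{P}) and (\ref{XY}) stay finite, with $e\to1$ and $p\to\Lambda^2$. We thus need only the limit of $W_k$.

Let the path in (\ref{G}) leave the origin along $\arg u=\pi/6$ and $5\pi/6$, and continue horizontally once it reaches $\mathrm{Im}\,u=\pi/2$. Near $e=1$ we have $\xi>\nu$. On the two rays, with $\sigma=\mathrm{Im}\,u$, it follows that
\begin{equation*}
\mathrm{Im}(\xi\sinh u-\nu u)\ge\xi\left[\left(1+\tfrac32\sigma^2\right)\left(\sigma-\tfrac16\sigma^3\right)-\sigma\right]\ge\tfrac23\xi\sigma^3 .
\end{equation*}
The horizontal parts are exponentially small in $\xi$. We set $u=\Lambda\sqrt w\,y$, so that $\xi u^3\to\omega\Lambda^3y^3$, $\tan(V/2)\to y$ and $R\to\Lambda^2(1+y^2)/2$. The non-exponential factors of the integrand are bounded on the rays by a power of $1+|y|$, uniformly in $w$. Dominated convergence then gives
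\begin{equation}
W_k(\kappa)\to2\left(\frac{\Lambda^2}2\right)^k\int_{\infty e^{5\pi i/6}}^{\infty e^{i\pi/6}}dy\,(1+iy)^{k-1-\kappa}(1-iy)^{k-1+\kappa}
\exp\left\{i\omega\left[\frac{\Lambda^3}2\left(y+\frac{y^3}3\right)+T_1\Lambda y\right]\right\},\label{parabolic}
\end{equation}
where the path passes through the origin.

At Newtonian order both exponents are non-negative integers. The integral is then a combination of $\mathrm{Ai}$ and $\mathrm{Ai}'$ with argument $(\omega h^3/2)^{2/3}=2^{1/3}(\omega r_p^{3/2})^{2/3}$, where $r_p=h^2/2$, as in \cite{Berry,Groebner}. Inserting (\ref{parabolic}) into (\ref{XY}), (\ref{amps}) and (\ref{P}) at $w=0$ gives the parabolic limit of the 2PN spectrum, including the spin-orbit and spin-spin terms.

\end{document}
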